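\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\epsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cD}{\mathcal D}

\title[The CR-volume gap]{The CR-Volume Gap for Horizontal Submanifolds of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed connected horizontal submanifold of $\Sp^{2n+1}$ whose CR-volume is close to the least possible value is horizontally isotopic to a great sphere. For Legendrian submanifolds the optimal relative gap is $\frac{3}{4n}$ to leading order. For Legendrian knots in $\Sp^3$ it is exactly $\sqrt2-1$.
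\end{abstract}
\maketitle

\section{Introduction}
In \cite{BB}, Bernstein-Bhattacharya adapted the conformal volume of Li-Yau \cite{LY} to CR-geometry. A submanifold $\Sigma^m\subset\Sp^{2n+1}$ is \emph{horizontal} if it is tangent to the standard contact distribution, and \emph{Legendrian} if in addition $m=n$. Its \emph{CR-volume} is
$$
\lambda_{CR}[\Sigma]=\sup_{\Psi\in Aut_{CR}(\Sp^{2n+1})}|\Psi(\Sigma)|,
$$
where volume is measured in the round metric. Their main result \cite[Theorem 1.1]{BB} says that $\lambda_{CR}[\Sigma]\geq|\Sp^m|$ for closed $\Sigma$. Equality holds exactly for the \emph{contact Whitney spheres}, the images of a horizontal great sphere under $Aut_{CR}(\Sp^{2n+1})$. The proof, modeled on an argument of Bryant \cite{Br}, is an expansion at a point, and so gives no definite gain for any class of submanifolds.

In this article we determine how much CR-volume is needed to leave the isotopy class of the great sphere. Call $\Sigma$ \emph{standard} if it is isotopic, through embedded horizontal submanifolds, to a horizontal great sphere. Set
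$$
\Lambda(m,n)=\inf_\Sigma\frac{\lambda_{CR}[\Sigma]}{|\Sp^m|},
$$
where $\Sigma$ runs over the closed connected horizontal $m$-dimensional submanifolds of $\Sp^{2n+1}$ that are not standard. Thus, \cite{BB} gives $\Lambda(m,n)\geq1$.

\begin{thm}\label{GapThm}
There is a universal constant $c_0>0$ so that, for all $1\leq m\leq n$,
$$
\Lambda(m,n)\geq 1+\frac{c_0}{m}.
$$
Moreover, as $m\to\infty$, and uniformly in $n$,
$$
\Lambda(m,n)=\begin{cases}1+\frac{3}{4m}+o\left(\frac1m\right)& m=n,\\[2pt] 1+\frac{1}{4m}+o\left(\frac1m\right)& m<n.\end{cases}
$$
\end{thm}

In the three-sphere the gap and its extremals can be found exactly. Let
$$
\gamma_{1,2}=\set{\left(\sqrt{2/3}\,e^{is},\sqrt{1/3}\,e^{-2is}\right):s\in\Real}\subset\Sp^3
$$
be the link of the simplest non-flat cone of Schoen-Wolfson \cite{SW}. This Legendrian knot has rotation number $\pm1$, so it is not standard.

\begin{thm}\label{KnotThm}
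If $\Sigma\subset\Sp^3$ is a Legendrian knot that is not standard, then
$$
\lambda_{CR}[\Sigma]\geq2\sqrt2\,\pi,
$$
with equality if and only if $\Sigma=\Psi(\gamma_{1,2})$ for some $\Psi\in Aut_{CR}(\Sp^3)$. In particular, $\Lambda(1,1)=\sqrt2$.
\end{thm}

We also make the rigidity statement of \cite{BB} quantitative. Some normalization is needed, and the one below can always be arranged by a CR-automorphism.

\begin{thm}\label{StabThm}
There is a universal constant $c_1>0$ with the following property. Let $\Sigma^m\subset\Sp^{2n+1}$ be closed, connected, horizontal and not contained in an open hemisphere. If $\mathsf d$ is the Hausdorff distance from $\Sigma$ to the nearest horizontal great $m$-sphere, then
$$
\lambda_{CR}[\Sigma]\geq\left(1+\frac{c_1}{m}\mathsf d^2\right)|\Sp^m|.
$$
\end{thm}

\begin{rem}
Connectedness is necessary, as one sees by shrinking two contact Whitney spheres to distinct points. We do not determine $\Lambda(m,n)$ exactly for any fixed $m\geq2$.
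\end{rem}

To prove Theorem \ref{GapThm} we fill $\Sigma$ by a submanifold $Z$ of complex hyperbolic space. The study of conformal volume by minimal fillings of real hyperbolic space goes back to Gromov \cite[\S8]{Gr}; see Bernstein-Ketover \cite{BK} for a recent application and \cite{BB2} for the complex hyperbolic setting. Our filling is instead cut out by a balancing condition, in the spirit of \cite{DE,LY}. Its curvature is controlled by a dimension-free estimate of Fuglede type \cite{Fu}, and the Legendrian condition improves this control by a factor $\sqrt3$. When $Z$ curves less than a horosphere, a condition familiar from work of Epstein \cite{Ep}, we show that its tubes are strictly pseudoconvex. A homotopy of plurisubharmonic functions, as in \cite{CE}, then produces the isotopy. The matching examples are thin tubes, whose conformal volume was studied by Jammes \cite{Ja}.

For a sphere theorem for Legendrian submanifolds under curvature pinching, see Cui-Sun \cite{CS}. A different CR-invariant energy of Legendrian knots was introduced by Matsumoto-O'Hara \cite{MO}.

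\section{Geometric background}
We refer to \cite[Section 2]{BB} and \cite{Go} for the facts recalled here. Write $\langle z,w\rangle=\sum z_j\bar w_j$, $z\cdot w=\mathrm{Re}\langle z,w\rangle$ and $J$ for multiplication by $i$. A real subspace $P$ is \emph{isotropic} if $JP\perp P$. The norm $|L|$ of a linear map is the Hilbert-Schmidt norm. Unless indicated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are independent of $m$, $n$ and $\Sigma$.

\subsection{Complex hyperbolic space}
Let $\CH$ be the unit ball of $\mathbb C^{n+1}$ with its metric of holomorphic sectional curvature $-4$. Let $\Psi_\bb$ be the transvection taking $0$ to $\bb$. On $\Sp^{2n+1}$,
\begin{equation}\label{PsiEqn}
\Psi_\bb(x)=x+\bb-\langle x,\bb\rangle x+O(|\bb|^2),
\end{equation}
and $\Psi_\bb$ stretches horizontal vectors by $\sqrt{1-|\bb|^2}/|1+\langle x,\bb\rangle|$. Hence,
\begin{equation}\label{VolEqn}
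\lambda_{CR}[\Sigma]=\sup_{|\bb|<1}\int_\Sigma\frac{(1-|\bb|^2)^{m/2}}{|1+\langle x,\bb\rangle|^m}\leq\sup_{|\bb|<1}\int_\Sigma\frac{(1-|\bb|^2)^{m/2}}{(1+x\cdot\bb)^m}.
\end{equation}
The right-hand side is the conformal volume $\lambda_c[\Sigma]$. Thus $\lambda_{CR}\leq\lambda_c$, which answers the question in \cite[Remark 4.5]{BB}. The same comparison shows that real $\bb$ suffice when $\Sigma\subset\Real^{n+1}$.

For $q\in\CH$, let $\Sigma_q\subset T_q\CH$ consist of the vectors $X$ \emph{of length $\sqrt m$} that point towards $\Sigma$. Up to a unitary map, $\Sigma_q=\sqrt m\,\Psi_{-q}(\Sigma)$. Let $\mu=\mu_q$ be its volume measure, normalized so a great $m$-sphere has mass one. Our standing hypothesis will be that $\Sigma$ is closed and horizontal and
\begin{equation}\label{HypEqn}
\lambda_{CR}[\Sigma]\leq(1+\eps)|\Sp^m|,\qquad 0<\eps\leq1.
\end{equation}
That is, every $\mu_q$ has mass at most $1+\eps$.

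\begin{lem}\label{MomentLem}
If \eqref{HypEqn} holds, then $\|LX\|_{L^p(\mu)}\leq C_p|L|$ for all linear maps $L$ and $2\leq p<\infty$.
\end{lem}
\begin{proof}
Let $e$ be a unit vector and $t=1/(2\sqrt m)$. As $|1-t\langle x,e\rangle|^2\leq\exp(t^2-2t\,x\cdot e)$, taking $\bb=-te$ in the first integral of \eqref{VolEqn} for $\Psi_{-q}(\Sigma)$ gives $\int \exp(X\cdot e/2)d\mu\leq C$. This treats $L$ of rank one. The general case follows from Minkowski's inequality in $L^{p/2}$.
\end{proof}

\subsection{Heisenberg coordinates and blow-ups}
The Cayley transform
$$
(z,t)\mapsto(\zeta,z')=\left(1-\frac2\omega,\frac{2z}{\omega}\right),\qquad\omega=1+|z|^2+it,
$$
identifies the Heisenberg group $\mathcal N^n=\mathbb C^n\times\Real$, with contact form $dt-2\,\mathrm{Im}\langle dz,z\rangle$, with the complement of a point in $\Sp^{2n+1}$. On horizontal vectors the round metric is $4|\omega|^{-2}|dz|^2$. The \emph{similarities}, i.e., compositions of left translations and dilations, act transitively on $\CH$ and so suffice to compute $\lambda_{CR}$.

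Let $\mathcal C_o$ be the union of the geodesic rays from $o\in\CH$ to $\Sigma$. As $\Sigma$ is horizontal, this cone is isotropic.

\begin{lem}\label{BlowupLem}
Let $q_j$ diverge in $\CH$. If $\mathrm{dist}(q_j,\mathcal C_o)\to\infty$, then the mass of $\mu_{q_j}$ tends to zero. If this distance is bounded, then, along a subsequence, there are automorphisms $\Phi_j$ with $\Phi_j(q_j)=0$ and a totally geodesic isotropic $\mathcal R^{m+1}\subset\CH$ so that:
\begin{enumerate}
\item $\Phi_j(\mathcal C_o)\to\mathcal R$ locally smoothly with multiplicity one;
\item $\Phi_j(\Sigma)$ converges in the same sense, away from one point, to the contact Whitney sphere $\partial\mathcal R$, and the volume measures converge weakly on $\Sp^{2n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Here constants depend on $\Sigma$. Take $o=0$ and write $q_j=(1-\ell_j^2)p_j$ with $|p_j|=1$. With $\varrho=|1-\langle x,p_j\rangle|^{1/2}$, the density of $\mu_{q_j}$ on $\Sigma$ is at most $C\ell_j^m(\ell_j^2+\varrho^2)^{-m}$, and $|\Sigma\cap\set{\varrho\leq r}|\leq Cr^m$. Hence, $\set{\varrho\geq R\ell_j}$ has mass at most $CR^{-m}$. If $\Sigma$ meets $\set{\varrho\leq R\ell_j}$, then $\mathrm{dist}(q_j,\mathcal C_o)\leq C(R)$. This gives the first claim.

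For the second we may assume $p_j\in\Sigma$. Rotate so $p_j$ is the origin of $\mathcal N^n$ and $T_{p_j}\Sigma=\Real^m$. By horizontality, $\Sigma$ is parameterized near the origin by $x\mapsto(x+O(|x|^2),O(|x|^3))$, uniformly in $j$. The dilations taking $q_j$ to $0$ therefore make $\Sigma$ converge to $\Real^m$, and $\mathcal C_o$ to the union of the geodesics from $\infty$ to $\Real^m$. By the tail estimate, no volume concentrates at $\infty$.
\end{proof}

\section{Submanifolds close to a great sphere}
Fix $q\in\CH$ and an $(m+1)$-plane $P\subset T_q\CH$. Write $X=Y+W\in P\oplus P^\perp$. Let $S$ be the sphere of radius $\sqrt m$ in $P$, let $\sigma$ be its uniform probability measure, and let $\pi(X)=\sqrt m\,Y/|Y|\in S$. For $e$ tangent to $\Sigma_q$,
$$
|d\pi(e)|^2=\frac{m}{|Y|^2}\left(|e|^2-|dW(e)|^2-\frac{(W\cdot dW(e))^2}{|Y|^2}\right).
$$
Let $j_k$ be the largest factor by which $\pi|_{\Sigma_q}$ multiplies $k$-volume at a point. As $(|Y|^2/m)^m\geq1-|W|^2$, on $\set{|W|\leq\frac12}$ we have
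\begin{equation}\label{JacEqn}
1-2|\nabla W|^2\leq j_m\leq\frac{e^{-|\nabla W|^2/2}}{\sqrt{1-|W|^2}},\qquad j_{m-1}\leq\frac{\min\{1,e^{(1-|\nabla W|^2)/2}\}}{\sqrt{1-|W|^2}}.
\end{equation}
In particular, $j_{m-1}|\nabla W|\leq C$. We measure the distance from $\Sigma_q$ to $S$ by
$$
d(q,P)=\int_S|N-1|\,d\sigma,\qquad N(\xi)=\sum_{X\in\Sigma_q\cap\pi^{-1}(\xi)}(1-2|W|)_+.
$$
The function $d$ is continuous. Indeed, along a convergent sequence, $N$ converges at the regular values of the limit and $\int N d\sigma$ converges by the area formula, so $N$ converges in $L^1$.

Let $\psi=e^{-|W|^2}W$. We say $(q,P)$ is \emph{balanced} if
\begin{equation}\label{BalEqn}
\int\psi\cdot(a+BY)\,d\mu_q=0\quad\mbox{for all }a\in P^\perp,\ B\in\mathrm{Hom}(P,P^\perp).
\end{equation}

\begin{prop}\label{LocalProp}
For $\eta\in(0,\frac12)$ there are $\delta,C_\eta>0$, depending only on $\eta$, with the following property. Suppose \eqref{HypEqn} holds with $\eps\leq\delta$, and $(q,P)$ is balanced with $d(q,P)<\delta$. Then there are an open set $G\subset\Sigma_q$, mapped diffeomorphically by $\pi$ onto $G'\subset S$, and $u\in BV(S;P^\perp)$ so that:
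\begin{enumerate}
\item $|u|\leq\eta$, and on $G$ one has $W=u\circ\pi$ and $|\nabla W|\leq\eta$;
\item $\int_G|\nabla W|^2d\mu+\mu(\Sigma_q\setminus G)+\sigma(S\setminus G')\leq C_\eta\eps$;
\item $\int_S|u|^2d\sigma\leq(2+\eta)\eps$;
\item $|Du|\leq C\pi_\#(\mu|_{\set{|W|\leq1/2}})$ as measures.
\end{enumerate}
\end{prop}
\begin{proof}
Perimeters and total variations on $S$ are normalized like $\sigma$. We use two dimension-free facts.
\begin{itemize}
\item[(a)] A set of measure $\gamma\leq\frac12$ has perimeter at least $c\gamma\sqrt{\log(1/\gamma)}$.
\item[(b)] If $u$ is vector valued with mean $\bar u$ and $-\Delta v=u-\bar u$, then $|\nabla v|\leq C\sup|u|$.
\end{itemize}
Both are trivial for $m=1$. For $m\geq2$ one has $\mathrm{Ric}_S\geq\frac12$, and (a) is the Gaussian isoperimetric inequality \cite[\S8.5]{BGL}. Fact (b) follows by summing the bound $|\nabla e^{t\Delta}f|^2\leq e^{t\Delta}(f^2)/(2e^t-2)$ of \cite[Theorem 4.7.2]{BGL} over the components of $u$ and using $\nabla v=\int_0^\infty\nabla e^{t\Delta}u\,dt$.

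Take $\tau$ small in terms of $\eta$, put $s=\tau^3$, and take $\delta$ small in terms of $\tau$. Let $G$ consist of the points with $|W|<s$ and $|\nabla W|<\tau$ whose image under $\pi$ is shared by no other point of $\Sigma_q\cap\set{|W|\leq3s}$. This is an open set. Write
$$
H=\int_G|W|^2d\mu,\qquad E=\int_G|\nabla W|^2d\mu,\qquad\beta=\mu(\Sigma_q\setminus G).
$$

\emph{Step 1: The measure $\gamma$ of $S\setminus\pi(\set{|W|<s})$ is at most $s(H+\beta)$.}
By \eqref{JacEqn}, $(1-2|W|)_+j_m\leq1-\min\set{|W|,1}$, and so
\begin{equation}\label{L1Eqn}
\int\min\set{|W|,1}d\mu\leq1+\eps-\int_SNd\sigma\leq2\delta.
\end{equation}
For $t\in(\frac s2,s)$, let $N_t$ count the preimages in $\set{|W|<t}$. By \eqref{L1Eqn} and the area formula, $\|N_t-N\|_{L^1}\leq C\delta/s$. Hence the set where $N_t$ is even has measure $\gamma_t\leq C\delta/s$. The parity of $N_t$ changes only across $\pi(\set{|W|=t})$. By the co-area formula, for some $t$ this set has perimeter at most
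$$
\frac2s\int_{\set{s/2<|W|<s}}j_{m-1}|\nabla W|d\mu\leq Cs^{-3}(H+\beta).
$$
For small $\delta$, (a) gives $\gamma\leq\gamma_t\leq s(H+\beta)$. Note also that $\sigma(S\setminus G')\leq\gamma+2\beta$.

\emph{Step 2: Volume comparison.}
Let $N'$ count the preimages in $\set{|W|\leq3s}$. Then $1-\gamma$ is the integral of $j_m/N'\circ\pi$ over the points of $\set{|W|\leq3s}$ that lie over $\pi(\set{|W|<s})$. At any such point outside $G$, either $N'\geq2$ or $|\nabla W|\geq\tau$, so the integrand is at most $1-\tau^2/4$. On $G$ it is at most $1+(\frac12+\tau^2)|W|^2-(\frac12-\tau^2)|\nabla W|^2$. Together with Step 1 this yields
\begin{equation}\label{AreaEqn}
\left(\tfrac12-\tau^2\right)E+\tfrac15\tau^2\beta\leq\eps+\left(\tfrac12+2\tau^2\right)H.
\end{equation}
As $H\leq2\delta$, we may assume $\beta\leq s^2$.

\emph{Step 3: Construction of $u$.}
Let $f=\chi(W)$, where $\chi:P^\perp\to P^\perp$ is smooth, $1$-Lipschitz, the identity for $|W|\leq s$ and zero for $|W|\geq3s$. For a component $f^i$ and $t\neq0$, let $O^i_t\subset S$ be the set of points with an odd number of preimages in $\set{f^i/t>1}$. Define $\tilde u^i=\int_\Real\mathrm{sgn}(t)1_{O_t^i}\,dt$. As in Step 1, the co-area formula gives $|D\tilde u^i|\leq\pi_\#(j_{m-1}|\nabla f^i|\mu)$. Let $u$ be $\tilde u$ followed by the nearest point projection to the closed ball of radius $s$. Then (1) holds and, by Minkowski's inequality,
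$$
|Du|\leq|D\tilde u|\leq\pi_\#\left(j_{m-1}|\nabla W|\,\mu|_{\set{|W|\leq3s}}\right).
$$
This proves (4) and $|Du|(S\setminus G')\leq C\beta$. Moreover,
$$
\int_{G'}|\nabla u|^2d\sigma\leq(1+C\tau^2)E\quad\mbox{and}\quad H\leq(1+C\tau^2)\|u\|_{2}^2.
$$

\emph{Step 4: Poincar\'e inequality.}
Let $\ell(\xi)=a+B\xi$ have $\|\ell\|_{2}=1$, so $|a|+|B|\leq C$. On $G$, the vectors $\psi$ and $Y$ are multiples of $W$ and $\pi(X)$ by factors $1+O(s^2)$, and $j_m=1+O(\tau^2)$. Hence,
$$
\left|\int_Su\cdot\ell\,d\sigma-\int_G\psi\cdot\ell(Y)\,d\mu\right|\leq C\tau^2\sqrt H+s\sqrt{\gamma+2\beta}.
$$
By \eqref{BalEqn}, Lemma \ref{MomentLem} and H\"older's inequality, the second integral is $O(\beta^{3/4})$. Thus the projection $u_1$ of $u$ onto the affine functions satisfies $\|u_1\|_2^2\leq C\tau^4H+Cs\beta$.

The eigenvalues of $-\Delta$ on $S$ are $0,1,2+\frac2m,\ldots$. With $v$ as in (b), it follows that $\|\bar u\|_2^2+\|\nabla v\|_2^2\leq\|u_1\|_2^2+\frac12\|u\|_2^2$. On the other hand,
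$$
\|u-\bar u\|_2^2=\int_S\nabla v\cdot Du\leq\|\nabla v\|_2^2+\frac14\int_{G'}|\nabla u|^2d\sigma+Cs\beta.
$$
Combining these estimates gives $\|u\|_2^2\leq(\frac12+C\tau^2)E+Cs\beta$, and the same bound for $H$. Inserting this in \eqref{AreaEqn} yields
$$
\left(\tfrac14-C\tau^2\right)E+\tfrac1{10}\tau^2\beta\leq\eps.
$$
This proves (2) and $\|u\|_2^2\leq(2+C\tau)\eps$, which is (3).
\end{proof}

Call a scalar or vector valued function on $\set{|X|\leq\sqrt m}$ \emph{tame} if, for each $k\geq0$, the operator norm of its $k$-th derivative is at most $C_k(1+|LX|)^{C_k}$, where $L$ is linear and $|L|\leq1$. Tameness is preserved by sums, products and differentiation along tame vector fields. By Lemma \ref{MomentLem}, tame functions have bounded moments with respect to $\mu$, and likewise with respect to $\sigma$.

\begin{cor}\label{LocalCor}
In the situation of Proposition \ref{LocalProp}, with constants depending on $\eta$, one has $d(q,P)\leq C\sqrt\eps$, and $P$ is within angle $C\sqrt\eps$ of an isotropic plane. For tame $\varphi$,
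\begin{equation}\label{TameEqn}
\int\varphi\,d\mu=\int_S\varphi\,d\sigma+O(\sqrt\eps),\qquad\int\varphi\psi\,d\mu=\int_S\varphi u\,d\sigma+O(\eps^{3/4}).
\end{equation}
\end{cor}
\begin{proof}
At some $X\in G$ one has $|W|^2+|\nabla W|^2\leq C\eps$, and the plane $\Real X\oplus T_X\Sigma_q$ is isotropic. The other claims follow from (1)--(3), the area formula and H\"older's inequality, since on $G$ one has $|X-\pi(X)|\leq2|W|$ and $|j_m-1|\leq2|W|^2+2|\nabla W|^2$.
\end{proof}

\section{Fillings of horizontal submanifolds}
Below, $o(1)$ denotes a quantity bounded by a function of $m$ that tends to zero as $m\to\infty$.

\begin{prop}\label{FillProp}
There is a universal $\eps_0>0$ so that, if \eqref{HypEqn} holds with $\eps\leq\min\set{\eps_0,1/m}$, then there is a properly immersed $Z^{m+1}\to\CH$ with the following properties.
\begin{enumerate}
\item For any $o\in\CH$, outside a compact set $Z$ is the normal graph over $\mathcal C_o$ of a section that tends to zero in $C^2$ at infinity.
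\item Each tangent plane of $Z$ is within angle $C\sqrt\eps$ of an isotropic plane, and the second fundamental form satisfies $|\II(v,v)|\leq C\sqrt{m\eps}\,|v|^2$.
\item For unit vectors $v$ tangent and $\nu$ normal to $Z$, one has $|\II(v,v)\cdot\nu|^2\leq4m\eps+o(1)$. When $m=n$,
$$
|\II(v,v)\cdot\nu|^2\leq\tfrac43m\eps\left(1+2(v\cdot J\nu)^2\right)+o(1).
$$
\end{enumerate}
\end{prop}
\begin{proof}
Let $\delta$ correspond to $\eta=\frac14$. In the Grassmann bundle of $\CH$ define
$$
Z=\set{(q,P)\mbox{ balanced}:d(q,P)<\delta}.
$$
For small $\eps_0$, Corollary \ref{LocalCor} gives $d\leq\delta/2$ on $Z$. Hence $Z$ is closed and $Z\to\CH$ is proper.

\emph{Step 1: Linearization.}
Consider a path $(q,P)$ with $\dot q=V/\sqrt m$ along which $P$ has covariant derivative $A\in\mathrm{Hom}(P,P^\perp)$. Use the frame obtained from a parallel one by rotating with angular velocity $A-A^T$. In this frame $P$ is constant and $\dot J=[J,A-A^T]$. By \eqref{PsiEqn}, the points of $\Sigma_q$ move with velocity
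$$
\dot X=-V-AY+A^TW+\tfrac1mR,\qquad R=(X\cdot V)X+(X\cdot JV)JX,
$$
and $d\mu$ grows at the rate $X\cdot V$. Thus,
$$
\frac{d}{ds}\int\varphi\,d\mu=\int\cD_{V,A}\varphi\,d\mu,\qquad\cD_{V,A}\varphi=(X\cdot V)\varphi+D\varphi(\dot X).
$$
For $|V|,|A|\leq1$, the fields $R/\sqrt m$ and $\dot X$ are tame. From now on $\varphi=\psi\cdot(a+BY)$ with $|a|^2+|B|^2=1$. This is tame and vanishes on $P$. Denote projection onto $P$ by $\top$. For $V\in P^\perp$, \eqref{TameEqn} gives
\begin{equation}\label{NormalEqn}
-\int\cD_{V,A}\varphi\,d\mu=V\cdot a+\frac{(JV)^\top\cdot(Ja)^\top}{m+1}+\frac{m\,A\cdot B}{m+1}+O(\sqrt\eps)(|V|+|A|).
\end{equation}
For small $\eps_0$ this pairing of $(V,A)$ with $(a,B)$ is uniformly coercive. Hence $Z$ is a smooth $(m+1)$-manifold whose tangent vectors are determined by $V^\top$. In particular, $Z\to\CH$ is an immersion.

For a unit vector $e\in P$,
$$
\cD_{e,0}\varphi=(Y\cdot e)\varphi-\psi\cdot Be+\tfrac1mD\varphi(R).
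$$
As $|(Je)^\top|\leq C\sqrt\eps$, here $R/\sqrt m$ is the sum of a tame field tangent to $P$ along $P$ and $\sqrt\eps$ times a tame field. So \eqref{BalEqn} and \eqref{TameEqn} give, for $k=1,2,3$,
\begin{equation}\label{TangEqn}
\int\cD_{e,0}\varphi\,d\mu=\int(Y\cdot e)\varphi\,d\mu+O(\sqrt{\eps/m}),\qquad\int\cD_{e,0}^k\varphi\,d\mu=O(\sqrt\eps).
\end{equation}
Let $(e+V^\perp,A)$ be tangent to $Z$. By \eqref{NormalEqn} and \eqref{TangEqn}, $|V^\perp|+|A|\leq C\sqrt\eps$. The error in \eqref{NormalEqn} is then $O(\eps)=O(\sqrt{\eps/m})$. When $B=0$, the integral of $(Y\cdot e)\varphi$ vanishes by \eqref{BalEqn}. Using this choice, and then $a=0$ and $BY=(Y\cdot e)\nu$ for a unit vector $\nu\in P^\perp$, we obtain
\begin{equation}\label{AEqn}
|V^\perp|\leq C\sqrt{\eps/m},\qquad Ae\cdot\nu=\int\left((Y\cdot e)^2-1\right)\psi\cdot\nu\,d\mu+O(\sqrt{\eps/m}).
\end{equation}

\emph{Step 2: The second fundamental form.}
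Consider a path in $Z$ along which $V^\top=e$ is constant in the moving frame. By properness it exists for all time. Write $\cD=\cD_{V,A}$. Differentiating $\int\cD\varphi\,d\mu=0$ twice gives
$$
\int(\dot\cD+\cD^2)\varphi\,d\mu=0,\qquad\int(\ddot\cD+2\cD\dot\cD+\dot\cD\cD+\cD^3)\varphi\,d\mu=0.
$$
The highest order terms are $\cD_{\dot V^\perp,\dot A}\varphi$ and $\cD_{\ddot V^\perp,\ddot A}\varphi$. Every other term is either $\cD_{e,0}^k\varphi$ or contains a factor $V^\perp$ or $A$, or, in the second equation, $\dot V^\perp$ or $\dot A$. Hence \eqref{NormalEqn} and \eqref{TangEqn} give first $|\dot V^\perp|+|\dot A|\leq C\sqrt\eps$ and then $|\ddot V^\perp|\leq C\sqrt\eps$. By Landau's inequality on $\Real$ and \eqref{AEqn},
$$
|\dot V^\perp|^2\leq2\sup|V^\perp|\sup|\ddot V^\perp|\leq C\eps m^{-1/2}.
$$
Now $\II(V,V)$ is the normal part of $\sqrt m(Ae+\dot V^\perp-A^TV^\perp)$. This proves (2), and reduces (3) to the same bounds for $m(Ae\cdot\nu)^2$, with $e$ in place of $v$.

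\emph{Step 3: Sharp constants.}
Fix $\eta>0$ and allow constants to depend on it. As $d\leq Cm^{-1/2}$ on $Z$, Proposition \ref{LocalProp} applies with this $\eta$ once $m$ is large. Write $\xi_e=\xi\cdot e$. By \eqref{TameEqn} and \eqref{AEqn},
\begin{equation}\label{AuEqn}
Ae\cdot\nu=\int_S(\xi_e^2-1)\,u\cdot\nu\,d\sigma+O(m^{-3/4}).
\end{equation}
The moments of the coordinates on $S$ converge to Gaussian ones, so $\|\xi_e^2-1\|_2^2\to2$. Thus $m(Ae\cdot\nu)^2\leq2(2+\eta)m\eps+o(1)$, which gives the first bound.

Suppose $m=n$. Then $\nu=Jf+O(\sqrt\eps)$ for a unit vector $f\in P$. Set $\theta=e\cdot f$, so $\theta^2=(e\cdot J\nu)^2+o(1)$. Let $\tilde e=e-\xi_e\xi/m$ and $\tilde f$ be the gradients of $\xi_e$ and $\xi_f$ on $S$. The set $G$ is parameterized by $\xi\mapsto\sqrt{1-|u|^2/m}\,\xi+u$ and has isotropic tangent planes. Hence, on $G'$,
$$
J\tilde e\cdot\tilde f+J\tilde e\cdot D_{\tilde f}u-J\tilde f\cdot D_{\tilde e}u=O(|u|^2+|\nabla u|^2).
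$$
Multiply by $\xi_e$ and integrate over $G'$. By Proposition \ref{LocalProp} and H\"older's inequality, each of the following costs $O(m^{-3/4})$: dropping the right-hand side, replacing $J\tilde e$ and $J\tilde f$ by $Je$ and $Jf$ in the last two terms, and extending the integrals to $S$. The first term is then odd and integrates to zero. Integrate the others by parts, using $\mathrm{div}(\xi_e\tilde f)=\theta-(1+\frac1m)\xi_e\xi_f$. This yields
$$
\int_S(\xi_e^2-1)\,u\cdot Jf\,d\sigma=\int_S(\xi_e\xi_f-\theta)\,u\cdot Je\,d\sigma+O(m^{-3/4}).
$$
Therefore \eqref{AuEqn} may be rewritten as
$$
Ae\cdot\nu=\int_Su\cdot Jw\,d\sigma+O(m^{-3/4}),\qquad w=\tfrac13(\xi_e^2-1)f+\tfrac23(\xi_e\xi_f-\theta)e.
$$
As $\|w\|_2^2=\frac19\left(2+4(1+\theta^2)+8\theta^2\right)+o(1)=\frac23(1+2\theta^2)+o(1)$, the second bound follows from the Cauchy-Schwarz inequality on letting $\eta\to0$.

\emph{Step 4: Behavior at infinity.}
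For a contact Whitney sphere $\partial\mathcal R$, \eqref{HypEqn} holds for all $\eps>0$. By Proposition \ref{LocalProp}, its set $Z$ consists of the pairs with $(\partial\mathcal R)_q=S$, that is, of the pairs $(q,T_q\mathcal R)$ with $q\in\mathcal R$. By \eqref{NormalEqn} this set is cut out transversally.

Let $q_j$ diverge in $\mathcal C_o$ or in the image of $Z$. In the latter case $\mu_{q_j}$ has mass at least $1-\delta$. So in both cases the second alternative of Lemma \ref{BlowupLem} holds. For $\Phi_j(\Sigma)$, the equations \eqref{BalEqn} converge in $C^\infty_{loc}$, and the functions $d$ converge locally uniformly, to those of $\partial\mathcal R$. As $d\leq\delta/2$ on $Z$, the implicit function theorem shows that $\Phi_j(Z)\to\mathcal R$ locally smoothly with multiplicity one. The same is true of $\Phi_j(\mathcal C_o)$, and (1) follows. In particular, $Z$ is not empty.
\end{proof}

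\section{Unknotting and lower bounds for CR-volume}
\subsection{A criterion for being standard}

\begin{prop}\label{UnknotProp}
Let $Z^{m+1}\to\CH$ be connected and properly immersed. Suppose it passes through $o$ and coincides with $\mathcal C_o$ outside a compact set. If there are constants $\alpha,\kappa\geq 0$ with $\alpha^2+\kappa^2<1$ so that
$$
|Jv\cdot v'|\leq\alpha\quad\mbox{and}\quad|\II(v,v)\cdot\nu|\leq\kappa\left(1+(v\cdot J\nu)^2\right)
$$
for all unit tangent vectors $v,v'$ and unit normal vectors $\nu$, then $\Sigma$ is standard.
\end{prop}
\begin{proof}
\emph{Step 1: The normal exponential map is a diffeomorphism.}
Work in a parallel frame along a normal geodesic $\exp(t\nu)$. The Jacobi equation on $\nu^\perp$ is $\mathcal Y''=K^2\mathcal Y$, where $K=2$ on $J\nu$ and $K=1$ on $(\mathbb C\nu)^\perp$. For $v\in TZ$, the hypothesis says $|\II(v,v)\cdot\nu|\leq\kappa\,v\cdot Kv$, and so
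$$
Q(v):=v\cdot K\coth(tK)v-\II(v,v)\cdot\nu\geq(1-\kappa)\coth t\,|v|^2.
$$
If $\mathcal Y$ comes from a variation through normal geodesics and $\mathcal Y(0)=v$, then $v\cdot K\sinh(tK)^{-1}\mathcal Y(t)=Q(v)$. Hence $|\mathcal Y(t)|\geq(1-\kappa)|v|$. As $\CH$ has no conjugate points and $Z$ is complete, the normal exponential map is a local diffeomorphism along which smooth paths lift. It is thus a covering map, and so a diffeomorphism.

Let $t$ and $r$ be the distances from $Z$ and from $o$. No normal geodesic returns to $Z$. Therefore $o$ is the only critical point of $r^2|_Z$, and
\begin{equation}\label{OppEqn}
\nabla t\neq-\nabla r\quad\mbox{on }\CH\setminus Z.
\end{equation}

\emph{Step 2: For large $M$, $f=\cosh(Mt)-1$ is strictly plurisubharmonic.}
For $w\perp\nu$, the second variation formula gives
\begin{equation}\label{HessEqn}
\nabla^2t(w,w)=w\cdot K\coth(tK)w+\min_{v\in TZ}\left(Q(v)-2w\cdot K\sinh(tK)^{-1}v\right).
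\end{equation}
Let $\hat v$ be the projection of $v$ to $(\mathbb C\nu)^\perp$, and set $\beta=\sqrt{1-\kappa^2}>\alpha$ and $k=\frac{1+\alpha}{1+\beta}<1$. As $\coth t\sinh2t=1+\cosh2t$ and $\cosh2t-\kappa\sinh2t\geq\beta$,
$$
\sinh(2t)\,Q(v)\geq|\hat v|^2+\beta|v|^2\geq k^{-1}\left(|\hat v|^2+\alpha|v|^2\right).
$$
For $v_1,v_2\in TZ$ one has $\hat v_1\cdot J\hat v_2=v_1\cdot Jv_2$, and so
$$
|\hat v_1-J\hat v_2|^2\leq k\sinh(2t)\left(Q(v_1)+Q(v_2)\right).
$$
Thus, for a unit vector $w\perp\mathbb C\nu$,
$$
\nabla^2t(w,w)+\nabla^2t(Jw,Jw)\geq2\coth t+\min_{y\geq 0}\left(\frac{y^2}{k\sinh2t}-\frac{2y}{\sinh t}\right)=2(1-k)\coth t.
$$
That is, the level sets of $t$ are uniformly strictly pseudoconvex. By \eqref{HessEqn}, $\frac12\nabla^2t^2$ is the normal projection up to a uniform error $O(t)$. As $\alpha<1$, $t^2$ is strictly plurisubharmonic on some $\set{t\leq t_0}$. So is $f$, being a convex increasing function of $t^2$. On $\set{t\geq t_0}$ the Hessian of $t$ is bounded, and the claim follows on taking $M$ large.

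\emph{Step 3: A homotopy of functions.}
Call a strictly plurisubharmonic exhaustion of $\CH$ \emph{admissible} if its only critical point is a nondegenerate minimum at $o$. Let $h=\sinh^2r$. By \eqref{OppEqn}, $h+af$ is admissible for every $a\geq0$.

We have $TZ\cap JTZ=0$, and $dh$ annihilates $JTZ$ at $o$ and wherever $Z=\mathcal C_o$. Hence there is a compactly supported function $g$ with
$$
g|_Z=0,\qquad dg_o=0,\qquad d(h+g)(JTZ)=0.
$$
For large $a$, the function $h+af+\tau g$ is admissible for all $\tau\in[0,1]$. This needs checking only on a compact set, where strict plurisubharmonicity is clear. Identify $\CH$ with the normal bundle of $Z$ and let $\rho$ be the value of $r$ at the foot point. Differentiate along the sum of $t\nabla t$ and the horizontal lift of $\nabla^Zh$, which annihilates $t$. With constants depending on $Z$, the result is at least
$$
c\rho^2-C(\rho t+t^2)+cat^2\geq\tfrac c2(\rho^2+t^2),
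$$
as required. We obtain a path $\phi_s$, $s\in[0,1]$, of admissible functions from $\phi_0=h$ to $\phi_1=h+af+g$. All of them equal $h$ on $Z$, and $d\phi_1(JTZ)=0$.

\emph{Step 4: The isotopy.}
Take $o=0$. The level sets $M_{s,\ell}=\set{\phi_s=\ell^2}$, with their complex tangencies, form a family of closed contact manifolds. After dilating by $1/\ell$, the family extends to $\ell=0$, where $M_{s,0}=\set{q_s=1}$ for a positive definite quadratic form $q_s$. Fix a large $L$ and consider the following path of contact manifolds with horizontal submanifolds.
\begin{itemize}
\item[(i)] Take $Z\cap\set{h=L^2}\subset M_{s,L}$ as $s$ goes from $0$ to $1$. This is horizontal because $d\phi_s=dh$ along it. For $s=0$ it is a dilate of $\Sigma\subset\Sp^{2n+1}$.
\item[(ii)] Take $Z\cap M_{1,\ell}$ as $\ell$ goes from $L$ to $0$. This ends at $T\cap\set{q_1=1}$, where $T=T_oZ$ is $q_1$-orthogonal to $JT$.
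\item[(iii)] Deform $(q_1,T)$, through pairs with this orthogonality, to $(q_0,\Real^{m+1})$, where $q_0=|z|^2$. This is possible because $GL(n+1,\mathbb C)$ is connected and transitive on totally real $(m+1)$-planes, while for fixed $T$ the allowed forms make up a convex set.
\item[(iv)] Take $\Real^{m+1}\cap M_{0,\ell}$ as $\ell$ goes from $0$ to $L$.
\end{itemize}
The ambient manifolds form a loop. It is filled by the rectangle of parameters $(s,\ell)$ together with a disk in the convex set of positive definite forms. By Gray's stability theorem with parameters \cite{Ge}, a family of closed contact manifolds over a disk is trivial. In such a trivialization, (i)--(iv) is a horizontal isotopy in $M_{0,L}$ from $\Sigma$ to a great sphere.
\end{proof}

\subsection{The gap and stability}

\begin{proof}[Proof of Theorem \ref{GapThm}]
Let $\Sigma$ be connected and satisfy the hypothesis of Proposition \ref{FillProp}. Let $Z$ be the component of the filling that contains its end, and pick $o\in Z$. The cone $\mathcal C_o$ is isotropic and, by Lemma \ref{BlowupLem}, its second fundamental form tends to zero at infinity. So, by cutting off the section in Proposition \ref{FillProp}(1) far out, we may make $Z$ conical at infinity while keeping any positive bounds $\alpha$ and $\kappa$ as in Proposition \ref{UnknotProp}.

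If $\eps=c_0/m$ with $c_0$ small, then we may take $\alpha=\kappa=\frac12$, and so $\Sigma$ is standard. Next let $\lambda=\frac34$ when $m=n$ and $\lambda=\frac14$ otherwise, and let $\eps=\lambda'/m$ for a fixed $\lambda'<\lambda$. As $1+2x^2\leq(1+x^2)^2$, we may take $\alpha=o(1)$ and $\kappa=\sqrt{\lambda'/\lambda}+o(1)$. Hence $\Sigma$ is standard once $m$ is large. This proves the lower bounds.

For the upper bounds we use spinning, as in \cite{EES}. Let $m\geq2$ and let $\Gamma\subset\mathcal N^{n-1}$ be a compact $(m-1)$-dimensional contact Whitney sphere. When $m<n$, take it to be a round sphere in $\Real^{n-1}$. Left translate $\Gamma$ by a large real number $R$ in the coordinate $z_{n-1}$, and sweep it out in $\mathcal N^n$ by the real rotations of $(z_{n-1},z_n)$. The result is an embedded horizontal $\Sigma_R\cong\Sp^{m-1}\times\Sp^1$, which is not standard.

Let $g_R$ be any similarities. The Euclidean volume of $g_R(\Sigma_R)$ in $\set{|z|\leq\rho}$ is at most $C_\Gamma\rho^m$. So its spherical volume in $\set{|\omega|\geq\rho^2}$ is at most $C_\Gamma\rho^{-m}$. Let $R\to\infty$ along a subsequence. If the dilation factors tend to zero, then the volume in compact sets tends to zero. If they tend to infinity, then the local limit is empty or a horizontal plane of multiplicity one. Otherwise it is empty or, up to a rotation, similar to $\Gamma\times\Real$. Hence
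$$
\limsup_{R\to\infty}\lambda_{CR}[\Sigma_R]\leq\max\set{|\Sp^m|,\lambda_{CR}[\Gamma\times\Real]},
$$
and Lemma \ref{CylLem} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StabThm}]
As $\mathsf d$ is bounded, it suffices to show $\mathsf d\leq C\sqrt{m\eps}$ when \eqref{HypEqn} holds with $m\eps$ small. Let $Z$ be the component of the filling containing its end, so $|\II(v,v)|\leq\kappa|v|^2$ with $\kappa=C\sqrt{m\eps}$. Let $o\in Z$ be nearest to $0$ and put $\Sigma'=\Sigma_o/\sqrt m$. Up to a unitary map, $\Sigma=\Psi_{-\tau\nu}(\Sigma')$ for some $\tau\in[0,1)$ and unit vector $\nu\perp T_oZ$.

Along a geodesic of $Z$ starting at $o$, the angle $\vartheta$ with $\nabla r$ satisfies
$$
(\cos\vartheta)'\geq\sin\vartheta\,(\coth r\sin\vartheta-\kappa),
$$
and so $\sin\vartheta\leq\kappa\tanh r$. Seen from $o$, the geodesic has angular speed at most $\kappa/\cosh r$, and so turns through an angle at most $C\kappa$. These geodesics cover $Z$ and converge to points of $\Sigma$. Hence $\Sigma'$ is within Hausdorff distance $C\kappa$ of the unit sphere of $T_oZ$, and so of a horizontal great sphere.

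Finally, for $x\in\Sigma'$ and $\zeta=\langle x,\nu\rangle$, the number $\Psi_{-\tau\nu}(x)\cdot\nu=\mathrm{Re}\frac{\zeta-\tau}{1-\tau\zeta}$ is negative if $\tau>2|x\cdot\nu|$. As $\Sigma$ lies in no open hemisphere, $\tau\leq C\kappa$, and the claim follows from \eqref{PsiEqn}.
\end{proof}

\section{Legendrian knots}
A \emph{chain} is a circle in which a complex affine line meets $\Sp^3$. Curves with no three points on a chain are called \emph{hyperconvex}; see Falbel-Guilloux-Will \cite{FGW}.

\begin{lem}\label{ChainLem}
A hyperconvex Legendrian knot is standard.
\end{lem}
\begin{proof}
Place a point of the knot at the pole $(1,0)$ of the Cayley transform. The chains through the pole are the vertical lines of $\mathcal N^1$, so $z$ embeds the rest of the knot in $\mathbb C$. By horizontality, $1/z=(1-\zeta)/z'$ is smooth along the knot at the pole and has a simple zero there. We obtain a smooth embedded circle in $\mathbb C\cup\set\infty$ through $\infty$. Deform it through such circles to $\Real\cup\set\infty$ and lift by $dt=2\,\mathrm{Im}(\bar z\,dz)$.

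Near the pole, $z=w(s)/s$ with $w$ smooth and nonzero. Then $t'=2s^{-2}\mathrm{Im}(\bar ww')$, so $s^2t$ is $C^1$, and
$$
(1-\zeta,z')=\frac{(2s^2,2sw)}{s^2+|w|^2+is^2t}.
$$
Hence the lifts form a continuous path of $C^1$ Legendrian embeddings from the knot to a contact Whitney circle. Such a path can be smoothed, since in a standard neighborhood of a smooth Legendrian knot the $C^1$-close ones are the $1$-jets of $C^2$ functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KnotThm}]
By Lemma \ref{ChainLem}, three points of $\Sigma$ lie on a chain. The group $Aut_{CR}(\Sp^3)$ is transitive on chains, and the stabilizer of a chain acts on it as $PSU(1,1)$. So we may assume the points are $p$, $e^{2\pi i/3}p$ and $e^{4\pi i/3}p$.

The Hopf map to the sphere of radius $\frac12$ preserves the length of horizontal curves. Shortest horizontal curves between two points exist and project to arcs of circles, and the holonomy of a circle is twice the area it encloses \cite{Mo}. Thus a shortest horizontal curve between two of our points projects to a circle, enclosing area $A\leq\pi/2$, traversed $k\geq1$ times, where $\phi=2kA\equiv\pm\frac{2\pi}3\pmod{2\pi}$. As $\frac{2\pi}{3}\leq\phi\leq k\pi$, its length is
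$$
\sqrt{\phi(2\pi k-\phi)}\geq\tfrac{2\sqrt2}{3}\pi,
$$
with equality only for $k=1$ and $A=\pi/3$. The three points cut $\Sigma$ into three arcs, and so $\lambda_{CR}[\Sigma]\geq|\Sigma|\geq2\sqrt2\pi$.

If equality holds, then each arc projects to a circle enclosing area $\pi/3$. As $\Sigma$ is smooth, the three circles coincide, and so $\Sigma$ is a unitary image of $\gamma_{1,2}$. The converse is Lemma \ref{SWLem}.
\end{proof}

\appendix
\section{Integral estimates}

\begin{lem}\label{CylLem}
Let $\Gamma\subset\mathcal N^{n-1}$ be a compact $(m-1)$-dimensional contact Whitney sphere and $\Gamma\times\Real=\set{(z,x,t):(z,t)\in\Gamma,\ x\in\Real}\subset\mathcal N^n$. Then
$$
\lambda_{CR}[\Gamma\times\Real]\leq\left(1+\frac{3+o(1)}{4m}\right)|\Sp^m|.
$$
If $\Gamma$ is a round sphere in $\Real^{n-1}$, then $3$ may be replaced by $1$.
\end{lem}
\begin{proof}
A similarity replaces $\Gamma$ by another such sphere and translates by some $iy$ in the last coordinate. In the real case, only real similarities need be considered. Put $k=m-1$. Let $\mu$ be the spherical volume of $\Gamma$ divided by $|\Sp^k|$, and let $\zeta=\zeta_1+i\zeta_2$ be the Cayley coordinate on $\Gamma$. As $|\Sp^m|/|\Sp^k|$ is the Beta value $\mathrm B(\frac12,\frac m2)$, the volume of the translated cylinder is $|\Sp^m|\int I\,d\mu$, where
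$$
I=\frac{|1-\zeta|}{\mathrm B(\frac12,\frac m2)}\int_\Real\frac{dx}{|1+w|^m},\qquad w=\frac{1-\zeta}2(x^2+y^2-2ixy).
$$

First consider the region where $h=1-|\zeta|^2<\frac12$. If $\phi=|\arg(1-\zeta)|$, then $\cos\phi\geq\sqrt h$ and $|\arg w|\leq\phi+\frac\pi4$. It follows that $|1+w|\geq c(1+|w|)$ and $|1+w|^2\geq\cos\phi$. Hence $I\leq C\sqrt m\,h^{-k/4}$. Now average the first integral of \eqref{VolEqn} for $\Gamma$ over $\bb=(\sqrt{1-h_0}\,e^{is},0)$. Where $h\leq h_0$, one has $|1+\langle\cdot,\bb\rangle|\leq h_0(1+\frac1m)$ for $s$ in an interval of length $h_0/m$. As $\lambda_{CR}[\Gamma]=|\Sp^k|$, this gives $\mu\set{h\leq h_0}\leq Cmh_0^{k/2-1}$. So, for large $m$, this region contributes $O(m^22^{-m/4})$.

Where $|\zeta|^2\leq\frac12$, one has $|\zeta_2|\leq1-\zeta_1$, so $\mathrm{Re}\,w\geq\frac12(1-\zeta_1)(x-x_0)^2$ for some $x_0$. Hence,
$$
I\leq\frac{\sqrt2\,\mathrm B(\frac12,m-\frac12)}{\mathrm B(\frac12,\frac m2)}F(\zeta)=\left(1+\frac{1+o(1)}{8m}\right)F(\zeta),\qquad F(\zeta)=\frac{|1-\zeta|}{\sqrt{1-\zeta_1}}.
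$$
Extend $F$ from $\set{|\zeta|^2\leq\frac12}$ to a smooth nonnegative function on the closed disk. Then $F\leq1-\frac12\zeta_1+\frac12\zeta_2^2+C|\zeta|^3$ and $|DF|\leq\frac12+C|\zeta|$.

Let $\bb$ be the point nearest $0$ of the totally geodesic filling of $\Gamma$. Then $\Gamma=\Psi_\bb(S')$ for a horizontal great sphere $S'\perp\bb$. The pullback of $\mu$ is at most $(1-|\bb|^2)^{k/2}$ times the uniform probability measure $\sigma'$ of $S'$. By \eqref{PsiEqn},
\begin{align*}
\log\int F\,d\mu&\leq\frac12\int\zeta_2^2\,d\sigma'+\left(\frac12+o(1)\right)|\bb|-\left(\frac k2-C\right)|\bb|^2+O(m^{-3/2})\\
&\leq\frac12\int\zeta_2^2\,d\sigma'+\frac{1+o(1)}{8m}.
\end{align*}
The remaining integral is at most $1/m$, and it vanishes in the real case.
\end{proof}

\begin{lem}\label{SWLem}
$\lambda_{CR}[\gamma_{1,2}]=|\gamma_{1,2}|=2\sqrt2\pi$.
\end{lem}
\begin{proof}
The curve has speed $\sqrt2$. Along it,
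$$
1+x\cdot\bb=1-a\cos(s+s_1)-b\cos(2s+s_2),
$$
where $a,b\geq0$ and $|\bb|^2=\frac32a^2+3b^2$. Let $I$ be the mean of the reciprocal of this function. By \eqref{VolEqn} it suffices to show $(1-|\bb|^2)I^2\leq1$. Expanding in a geometric series of exponentials shows $I$ is largest when $s_1=s_2=0$. In that case, with $y=\tan\frac s2$ and $w=\sqrt{(1-b)^2-a^2}$,
$$
I=\frac1\pi\int_\Real\frac{(1+y^2)\,dy}{(1-a-b)+(2+6b)y^2+(1+a-b)y^4}=\frac1w\sqrt{\frac{1-b+w}{1+3b+w}}.
$$
Put $d=1-3b$, so $1-|\bb|^2=\frac12(3w^2-d^2)$. The claim follows from $w\leq1-b$ and the identity
$$
w^2(1+3b+w)-(1-|\bb|^2)(1-b+w)=\tfrac12(1-b-w)(3w^2+d^2)+w(w-d)^2.
$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BB} J. Bernstein and A. Bhattacharya, \emph{The CR-volume of horizontal submanifolds of spheres}, arXiv:2401.11357.
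\bibitem{BB2} J. Bernstein and A. Bhattacharya, \emph{Minimal surfaces and Colding-Minicozzi entropy in complex hyperbolic space}, arXiv:2307.08128.
\bibitem{BK} J. Bernstein and D. Ketover, \emph{Willmore energy and minimal fillings}, arXiv:2610.26331.
\bibitem{Br} R. Bryant, \emph{Surfaces in conformal geometry}, Proc. Sympos. Pure Math. 48 (1988), 227--240.
\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and Back}, Amer. Math. Soc., 2012.
\bibitem{CS} Q. Cui and L. Sun, \emph{A topological sphere theorem for pinched Legendrian submanifolds}, arXiv:2610.18293.
\bibitem{DE} A. Douady and C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.
\bibitem{EES} T. Ekholm, J. Etnyre and M. Sullivan, \emph{Non-isotopic Legendrian submanifolds in $\Real^{2n+1}$}, J. Differential Geom. 71 (2005), 85--128.
\bibitem{Ep} C. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. 372 (1986), 96--135.
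\bibitem{FGW} E. Falbel, A. Guilloux and P. Will, \emph{Slim curves, limit sets and spherical CR uniformisations}, arXiv:2205.08797.
\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\Real^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.
\bibitem{Ge} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.
\bibitem{Go} W. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford Univ. Press, 1999.
\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.
\bibitem{Ja} P. Jammes, \emph{Premi\`ere valeur propre du laplacien, volume conforme et chirurgies}, arXiv:0801.2638.
\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.
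\bibitem{MO} Y. Matsumoto and J. O'Hara, \emph{CR-invariant energy of Legendrian knots in the Heisenberg group}, arXiv:2604.25713.
\bibitem{Mo} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, Amer. Math. Soc., 2002.
\bibitem{SW} R. Schoen and J. Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. 58 (2001), 1--86.
\end{thebibliography}
\end{document}
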